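\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\loc}{\mathrm{loc}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exe}[theorem]{Example}
\numberwithin{equation}{section}

\title[The critical exponent of quasilinear inequalities]{The critical exponent of quasilinear elliptic differential inequalities with a potential on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
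\subjclass[2020]{35B09; 35B33; 35B53; 35J92; 58J05}

\begin{document}

\begin{abstract}
For every $p>1$ we compute the critical exponent for the existence of positive solutions of $\Delta_pu+Vu^\sigma\le0$ on any Riemannian manifold that supports a Sobolev embedding, when $V$ lies between two powers of the $p$-Green function. It is determined by the first eigenvalues of the superlevel sets of that function. We also prove a sharp isoperimetric integral test for existence. Finally, we show that the Green potential criterion, which characterizes existence for $p=2$, is false for every $p\neq2$.
\end{abstract}

\maketitle

\section{Introduction}

Whether the inequality
\begin{equation}\label{model}
\Delta_pu+u^\sigma\le0
\end{equation}
has a positive solution on a noncompact Riemannian manifold depends on $\sigma$ and on the geometry at infinity. On $\R^m$, with $m>p$, it has one exactly when $\sigma>\frac{m(p-1)}{m-p}$; see \cite{GSp}, \cite{MP}.

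Our purpose is to find the number that replaces $\frac{m(p-1)}{m-p}$ on a general manifold. We work with the class of inequalities studied by Mastrolia, Monticelli and Punzo \cite{MMP}, namely
\begin{equation}\label{eq}
Lu+V(x)u^\sigma\le0,\qquad Lu:=\frac1{a(x)}\diver\big(a(x)|\nabla u|^{p-2}\nabla u\big).
\end{equation}
Throughout, $M$ is a connected noncompact Riemannian manifold of dimension $m$, without boundary and not necessarily complete. The weight $a$ is positive and continuous, and $d\mu=a\,d\mu_0$, where $\mu_0$ is the Riemannian measure. We assume $0\le V\in L^1_\loc(M)$, $V\not\equiv0$, $p>1$ and $\sigma>p-1$, and we set
\[
\delta=\sigma-p+1,\qquad P=\max\{1,p-1\},\qquad \E(\varphi)=\int_M|\nabla\varphi|^p\,d\mu .
\]

Nonexistence under volume growth conditions is now well understood. After the work of Grigor'yan--Kondratiev \cite{GK} and Grigor'yan--Sun \cite{GS14} for $p=2$, weighted volume conditions for \eqref{eq} were obtained in \cite{MMP}. For $V\equiv1$ and $M$ complete they exclude positive solutions when
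\begin{equation}\label{mmp}
\mu(B_R)\le CR^{p\sigma/\delta}(\log R)^{(p-1)/\delta}\qquad\text{for large }R.
\end{equation}
For \eqref{model}, Qin and Sun \cite{QS} have replaced \eqref{mmp} by the sharp condition
\begin{equation}\label{qs}
\int^\infty R^{\frac{p\sigma}{p-1}-1}\mu(B_R)^{-\frac\delta{p-1}}\,dR=\infty.
\end{equation}
This condition was conjectured for $p=2$ by Grigor'yan, Sun and Verbitsky \cite{GSV}, and its analogue on graphs is due to Gu, Hao, Huang and Sun \cite{GHHS1}, \cite{GHHS2}. Such conditions bound the critical exponent from one side only, since large volume does not produce solutions.

Much less is known about existence. Fix a closed coordinate ball $K_0\subset M$. If the infimum of $\E(\varphi)$ over all $\varphi\in C_c^\infty(M)$ with $\varphi\ge1$ on $K_0$ is zero, then $M$ is \emph{$p$-parabolic}. Positive supersolutions of $Lu=0$ are then constant, and \eqref{eq} has no positive solution. Otherwise $M$ is \emph{$p$-hyperbolic}, and we denote by $g$ the capacitary potential of $K_0$. It satisfies $0<g\le1$ and plays the role of the $p$-Green function truncated near its pole. Consider the Green potential criterion
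\begin{equation}\label{GP}
\text{there is }w\in W^{1,p}_\loc(M)\text{ such that }\ 0\le w\le Cg\ \text{ and }\ -Lw\ge Vg^\sigma .
\end{equation}
If it holds, a small multiple of $w$ solves \eqref{eq}. For $p=2$ it is also necessary; see \cite[Section 3]{GSV}, \cite{GHHS1} and Remark \ref{remlin} below. It is hard to verify, and it has been made explicit under two-sided Green function estimates or the $3G$ inequality \cite{GS19}, \cite{GSV}. For $p\ne2$ there is no representation formula. On $\R^m$, Phuc and Verbitsky \cite{PV} use instead the Wolff potential estimates of Kilpel\"ainen and Mal\'y \cite{KM}, which rely on uniform Harnack inequalities at all scales.

Our results need no global Harnack inequality, no pointwise estimate of $g$ and no symmetry. For $0<t<1$ let
\[
\Omega_t=\{g>t\},\qquad
\lambda(t)=\inf\Big\{\E(\varphi):\ \varphi\in C_c^\infty(\Omega_t),\ \int_MV|\varphi|^p\,d\mu=1\Big\}.
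\]

\begin{theorem}\label{thm1}
Let $M$ be $p$-hyperbolic. Assume that, for some $q>p$ and $C_0\ge0$,
\begin{gather}
\|\varphi\|_{L^q(\mu)}\le C\big(\|\nabla\varphi\|_{L^p(\mu)}+\|\varphi\|_{L^p(\mu)}\big)\qquad\text{for all }\varphi\in C_c^\infty(M),\label{sob}\\
C^{-1}g^{C_0}\le V\le Cg^{-C_0}\qquad\text{a.e. on }M.\label{temp}
\end{gather}
Define
\begin{equation}\label{crit}
\sigma^*=p-1+\limsup_{t\to0^+}\frac{\log\lambda(t)}{\log t}\ \in[p-1,\infty],
\end{equation}
with $\sigma^*=\infty$ if $\lambda$ vanishes somewhere. Then \eqref{eq} has a positive solution if $\sigma>\sigma^*$, and has none if $\sigma<\sigma^*$. More precisely:
\begin{itemize}
\item[i)] if a positive solution exists, then $\lambda(t)\ge ct^\delta$ on $(0,1)$;
\item[ii)] if $\lambda(t)\ge ct^\delta\big(\log\frac et\big)^b$ on $(0,1)$ for some $b>P$, then there is a positive solution, comparable to $g$.
\end{itemize}
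\end{theorem}

\begin{theorem}\label{thm2}
Let $V\equiv1$. Let $I:(0,\infty)\to(0,\infty)$ be continuous and nondecreasing, with $I(v)\ge cv^\alpha$ on $(0,1)$ for some $\alpha<1$. Assume that
\begin{equation}\label{iso}
\int_{\partial U}a\,d\mathcal H^{m-1}\ge I(\mu(U))
\end{equation}
for every nonempty smooth open set $U\Subset M$. If
\begin{equation}\label{test}
\int_1^\infty\Big(\int_v^\infty I(s)^{-\frac p{p-1}}\,ds\Big)^{\sigma}dv<\infty,
\end{equation}
then \eqref{eq} has a positive solution.
\end{theorem}

When $a\equiv1$, inequality \eqref{sob} holds on every complete manifold whose Ricci curvature is bounded below and whose unit balls have volume bounded away from zero. It also holds on every Cartan--Hadamard manifold; see \cite{Heb}. Condition \eqref{temp} includes $V\equiv1$, and on $\R^m$ it is the polynomial bound on $V$ and $1/V$ used in \cite{MMP}. On $\R^m$ with $V\equiv1$ one has $\lambda(t)\asymp t^{p(p-1)/(m-p)}$, so \eqref{crit} gives the classical exponent.

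Examples in Section \ref{sec5} show that \eqref{sob} cannot be dropped, and that $P$ cannot be replaced by a smaller number in ii). We do not decide the case $\sigma=\sigma^*$ when $\lambda$ falls in the logarithmic gap between i) and ii). Theorem \ref{thm2} is the counterpart of \eqref{qs} on the side of existence, and \eqref{test} is optimal for every $I$. For covering manifolds it leads to a complete answer.

\begin{cor}\label{cor1}
Let $M$ be a noncompact regular Riemannian covering of a closed manifold. If the deck group has polynomial growth of degree $D$, then \eqref{model} has a positive solution if and only if $D>p$ and $\sigma>\frac{D(p-1)}{D-p}$. For any other deck group, \eqref{model} has a positive solution for every $\sigma>p-1$.
\end{cor}

One might expect \eqref{GP} to characterize existence for all $p$. It does not, and in general it does not even locate the critical exponent.

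\begin{theorem}\label{thm3}
Let $p\ne2$ and $m\ge3$. There exist a complete metric on $\R^m$, a smooth weight $a$ and a locally bounded $V\ge0$ such that, for every $\sigma>p-1$, inequality \eqref{eq} has a positive solution but \eqref{GP} fails.
\end{theorem}

Theorems \ref{thm1} and \ref{thm2} follow from a statement valid for arbitrary $p$-hyperbolic manifolds and arbitrary potentials. Let $\D$ be the completion of $C_c^\infty(M)$ in the norm $\E^{1/p}$. For a measurable set $F$ put
\[
\capa(F)=\inf\{\E(\varphi):\varphi\in\D,\ \varphi\ge1\text{ a.e. on }F\},\qquad
\omega(F)=\sup_{t>0}\,t^{p-1}\capa(F\cap\Omega_t),
\]
where $\Omega_t=\emptyset$ for $t\ge1$. For $0<t\le1$ let $H(t)\in[0,\infty]$ be the best constant in the Hardy inequality
\[
\int_{\{g\le t\}}Vg^\delta|\varphi|^p\,d\mu\le H(t)\,\E(\varphi),\qquad\varphi\in C_c^\infty(M).
\]

\begin{defi}\label{def}
Let $M$ be $p$-hyperbolic.
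\begin{itemize}
\item[i)] Condition \emph{(E1)} means that $H(1)<\infty$, that $\int_0^1H(t)^{1/P}\frac{dt}t<\infty$, and that for some $q>p$ and $N\ge0$
\begin{equation}\label{polysob}
\int_{\Omega_t}V|\varphi|^q\,d\mu\le Ct^{-N}\E(\varphi)^{q/p}\qquad\text{for all }t\in(0,1),\ \varphi\in C_c^\infty(M).
\end{equation}
\item[ii)] Condition \emph{(E2)} means that for some $\eta>0$
\[
\int_FVg^\sigma\,d\mu\le C\,\omega(F)^{1+\eta}\qquad\text{for every measurable }F\subset M.
\]
\end{itemize}
\end{defi}

\begin{theorem}\label{main}
Let $M$ be $p$-hyperbolic. If \eqref{eq} has a positive solution, then
\begin{equation}\label{nec}
H(1)<\infty\qquad\text{and}\qquad\int_MVg^\sigma\,d\mu<\infty.
\end{equation}
If \emph{(E1)} or \emph{(E2)} holds, then \eqref{eq} has a solution $u\in\D$ with $cg\le u\le2cg$ for some $c>0$.
\end{theorem}

\begin{rem}
Let $d\nu=V\,d\mu$. Suppose that the superlevel sets satisfy the scale invariant inequality $\nu(F)\le C\nu(\Omega_t)\,(t^{p-1}\capa F)^{1+\eta}$ for $F\subset\Omega_t$. By the layer cake formula, (E2) then follows from $g\in L^\sigma(\nu)$. So in this case $g\in L^\sigma(\nu)$ is necessary and sufficient for existence, for every $\sigma$.
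\end{rem}

The necessary conditions \eqref{nec} come from known test function arguments, and the new part of Theorem \ref{main} is existence. We solve $-Lu=-Lg+\eps Vg^\sigma$ and prove that $u\le2g$ by a De Giorgi iteration on the sets $\{u>sg\}$. The size of these sets is measured by energy under (E1), and by $\omega$ under (E2), in the spirit of Maz'ya's capacitary method \cite{Maz}. For linear operators, Green potentials have been estimated along level sets of harmonic and Green functions by Cranston--McConnell \cite{CM} and Aikawa \cite{Aik}. Those arguments use superposition, which is not available here. Theorem \ref{thm3} is inspired by the failure of subadditivity of $p$-harmonic measure \cite{Wolff}, \cite{KLW}, \cite{LMW}.

Section \ref{sec2} contains the necessary conditions and the basic energy estimate. Theorem \ref{main} is proved in Section \ref{sec3}. In Section \ref{sec4} we deduce Theorems \ref{thm1}, \ref{thm2} and Corollary \ref{cor1}. Section \ref{sec5} gives the examples on sharpness and the proof of Theorem \ref{thm3}.

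\section{Preliminary results}\label{sec2}

We write $A(\xi)=|\xi|^{p-2}\xi$ and $\E(u,\psi)=\int_M\langle A(\nabla u),\nabla\psi\rangle\,d\mu$. The letters $c,C$ denote positive constants that may change from line to line.

\begin{defi}
For $u\in W^{1,p}_\loc(M)$ and $f\in L^1_\loc(M)$, we write $-Lu\ge f$ if $\E(u,\psi)\ge\int_Mf\psi\,d\mu$ for every bounded, compactly supported $\psi\in W^{1,p}(M)$ with $\psi\ge0$. A \emph{positive solution} of \eqref{eq} is a function $u\ge0$, $u\not\equiv0$, such that $Vu^\sigma\in L^1_\loc(M)$ and $-Lu\ge Vu^\sigma$.
\end{defi}

We use freely the comparison principle, the local Harnack inequalities and the local boundedness estimate; see \cite{HKM}, \cite{Ser}. In particular, if $u\ge0$, $u\not\equiv0$ and $-Lu\ge0$, then $u$ is locally bounded away from zero.

In this section and the next, $M$ is $p$-hyperbolic. We recall some standard facts; see \cite{HKM}, \cite{Hol}, \cite{Tro}. The space $\D$ embeds continuously in $W^{1,p}_\loc(M)$. It contains the compactly supported $W^{1,p}$ functions, and it is stable under $\max$, $\min$ and truncation. By Fatou's lemma, the Hardy and Sobolev inequalities in (E1) extend to $\D$.

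The function $g$ minimizes $\E$ on $\{\varphi\in\D:\varphi\ge1\text{ on }K_0\}$. It is continuous, equals $1$ on $K_0$, and satisfies $Lg=0$ outside $K_0$. It is the increasing limit of the corresponding minimizers $g_j\in W_0^{1,p}(M_j)$, where $M_j\Subset M$ is a smooth exhaustion. Minimality gives
\begin{equation}\label{vi}
\E(g,\psi)\ge0\qquad\text{for all }\psi\in\D\text{ with }\psi\ge0\text{ on }K_0,
\end{equation}
and likewise for $g_j$. Put $\kappa_0=\E(g)$. Applying \eqref{vi} to $\pm(\psi-tg)$, we get $\E(g,\psi)=\kappa_0t$ whenever $\psi\in\D$ equals $t$ on $K_0$. In particular
\begin{equation}\label{trunc}
\E(\min\{g,t\})=\kappa_0t\quad\text{for }0<t\le1,\qquad\text{and hence}\qquad\omega(F)\le\min\{\kappa_0,\capa(F)\}.
\end{equation}

The first lemma is the usual consequence of Picone's inequality \cite{AH}.

\begin{lemma}\label{lem1}
Let $u\ge0$, $u\not\equiv0$ and $-Lu\ge f\ge0$. Then, for all $\varphi\in\D$,
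\[
\int_Mfu^{1-p}|\varphi|^p\,d\mu\le\E(\varphi),\qquad
\int_M\frac{|\nabla u|^p}{u^p}|\varphi|^p\,d\mu\le\Big(\frac p{p-1}\Big)^p\E(\varphi).
\]
\end{lemma}

\begin{proof}
By Fatou's lemma we may assume $\varphi\in C_c^\infty(M)$. Let $X=|\varphi||\nabla u|/u$. Testing with $|\varphi|^pu^{1-p}$ gives
\[
\int_Mfu^{1-p}|\varphi|^p\,d\mu+(p-1)\int_MX^p\,d\mu\le p\int_MX^{p-1}|\nabla\varphi|\,d\mu.
\]
Young's inequality gives the first estimate and H\"older's inequality gives the second.
\end{proof}

Taking $u=g$ we obtain, for $\varphi\in\D$ and measurable $F$,
\begin{equation}\label{loghardy}
\int_M\frac{|\nabla g|^p}{g^p}|\varphi|^p\,d\mu\le C\E(\varphi),\qquad
\int_F\frac{|\nabla g|^p}{g^p}\,d\mu\le C\capa(F).
\end{equation}

For $p=2$, the integrability of $Vg^\sigma$ and part iii) of the next lemma are in \cite{GSV}. The test function $(g_j/u)^\sigma$ is used on graphs in \cite{GHHS3}.

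\begin{lemma}\label{lem2}
\begin{itemize}
\item[i)] If $u\ge0$, $u\not\equiv0$ and $-Lu\ge0$, then $u\ge cg$.
\item[ii)] If \eqref{eq} has a positive solution, then \eqref{nec} holds.
\item[iii)] If \eqref{eq} has a positive solution, there is a constant $C$ such that
\[
w\le C\big(\inf\nolimits_Ug\big)^{-\delta/(p-1)}
\]
for every open $U\Subset M$ and every bounded $w\in W^{1,p}_0(U)$ with $-Lw\le V$ in $U$.
\end{itemize}
\end{lemma}

\begin{proof}
i) We have $u\ge c$ near $K_0$. Comparison in $M_j\setminus K_0$ gives $u\ge cg_j$, and we let $j\to\infty$.

ii) Let $u$ be a positive solution. Lemma \ref{lem1} with $f=Vu^\sigma$, together with i), gives $H(1)<\infty$. Next let $\theta=g_j/u\in W_0^{1,p}(M_j)$, so that $0\le\theta\le1/c$. Since $\nabla g_j-\theta\nabla u=u\nabla\theta$, the monotonicity of $A$ yields
\[
\theta^{p-1}\langle A(\nabla u),\nabla\theta\rangle\le\langle A(\nabla g_j),\nabla\theta\rangle.
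\]
For $k>0$ put $\theta_k=\max\{\theta,k\}$. Multiplying by $\sigma\theta^{\sigma-p}$ and integrating over $\{\theta>k\}$, we find
\[
\int_MVu^\sigma(\theta_k^\sigma-k^\sigma)\,d\mu\le\E(u,\theta_k^\sigma-k^\sigma)\le\frac\sigma\delta\,\E(g_j,\theta_k^\delta-k^\delta)\le\frac\sigma\delta\,c^{-\delta}\E(g_j).
\]
The last step is \eqref{vi} for $g_j$, with $\psi=c^{-\delta}g_j-(\theta_k^\delta-k^\delta)$. As $\E(g_j)\le\E(g_1)$, letting $k\to0$ and then $j\to\infty$ proves that $Vg^\sigma$ is integrable.

iii) Let $\Phi=-\frac{p-1}\delta u^{-\delta/(p-1)}<0$. Then $A(\nabla\Phi)=u^{-\sigma}A(\nabla u)$, and testing \eqref{eq} with $u^{-\sigma}\psi$ shows that $-L\Phi\ge V$. By comparison $w\le\Phi-\inf_U\Phi\le-\inf_U\Phi$, and we conclude by i).
\end{proof}

\begin{rem}\label{remlin}
Let $p=2$ and let $u\ge cg$ be a positive solution. The function $w=\sigma g-c^{\sigma-1}g^\sigma u^{1-\sigma}$ is concave in $(g,u)$, and nondecreasing in each variable on $\{u\ge cg\}$. Hence $-Lw\ge(\sigma-1)c^{\sigma-1}Vg^\sigma$ and $0\le w\le\sigma g$, so \eqref{GP} holds. This device goes back to \cite{BC} and depends on the linearity of $L$.
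\end{rem}

We now prepare the existence proof. Suppose that
\begin{equation}\label{dual}
\int_MVg^\sigma|\varphi|\,d\mu\le C\E(\varphi)^{1/p}\qquad\text{for all }\varphi\in\D.
\end{equation}
For $0<\eps\le1$, minimization of a strictly convex coercive functional gives a unique $u=u_\eps\in\D$ with
\begin{equation}\label{aux}
\E(u,\psi)=\E(g,\psi)+\eps\int_MVg^\sigma\psi\,d\mu\qquad\text{for all }\psi\in\D.
\end{equation}
The choice $\psi=u$ shows that $\E(u)$ is bounded independently of $\eps$. The choice $\psi=(g-u)_+$ shows that $u\ge g$. For $1\le s\le2$ let
\[
v_s=(u-sg)_+\in\D,\qquad F_s=\{u>sg\}.
\]

\begin{lemma}\label{lem3}
Let $s\in[1,2]$, $\tau\in(0,\infty]$ and $z=\min\{v_s,\tau\}$. For every $\beta\in(0,1]$ and every measurable $X\subset M$,
\begin{equation}\label{cacc}
\int_X|\nabla z|^p\,d\mu\le C\eps\,\beta^{p-1-P}\int_MVg^\sigma z\,d\mu+(2\beta)^p\int_{X\cap F_s}|\nabla g|^p\,d\mu,
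\end{equation}
where $C$ depends only on $p$.
\end{lemma}

\begin{proof}
We first claim that, for all vectors $\xi,\zeta$,
\begin{equation}\label{alg}
|\xi-\zeta|^p\le C\beta^{p-1-P}\langle A(\xi)-A(\zeta),\xi-\zeta\rangle+\beta^p|\zeta|^p.
\end{equation}
Recall that $\langle A(\xi)-A(\zeta),\xi-\zeta\rangle\ge c(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|^2$. This gives \eqref{alg} at once if $p\ge2$. If $p<2$, we may assume $|\xi-\zeta|>\beta|\zeta|$. Then $|\xi|+|\zeta|\le3|\xi-\zeta|/\beta$, and \eqref{alg} follows because $p-1-P=p-2$.

By \eqref{aux} and \eqref{vi},
\[
\E(u,z)-\E(sg,z)=(1-s^{p-1})\E(g,z)+\eps\int_MVg^\sigma z\,d\mu\le\eps\int_MVg^\sigma z\,d\mu.
\]
The left-hand side is the integral over $\{0<v_s<\tau\}$ of the nonnegative function $\langle A(\nabla u)-A(s\nabla g),\nabla u-s\nabla g\rangle$. Outside this set $\nabla z=0$ a.e. It remains to integrate \eqref{alg}, with $\xi=\nabla u$ and $\zeta=s\nabla g$, over $X\cap\{0<v_s<\tau\}$.
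\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

The necessary conditions are Lemma \ref{lem2} ii). For existence, we show in each of the two cases that \eqref{dual} holds, and that
\begin{equation}\label{goal}
u_\eps\le2g\qquad\text{if $\eps$ is small enough.}
\end{equation}
This suffices. Indeed, \eqref{aux} and \eqref{vi} then give $-Lu\ge\eps Vg^\sigma\ge\eps2^{-\sigma}Vu^\sigma$, so $cu$ solves \eqref{eq} when $c^\delta=\eps2^{-\sigma}$. Below, $1\le s<s+h\le2$, and the constants do not depend on $\eps,s,h,t,j$.

\medskip
\noindent$(a)$ \emph{The case of condition} (E1). Since $Vg^\sigma=Vg^\delta g^{p-1}$, H\"older's inequality gives \eqref{dual} with constant $H(1)\kappa_0^{(p-1)/p}$. Let $Y(s)=\E(v_s)$ and $\eta=q/p-1$. On $F_{s+h}$ we have
\[
hg\le v_s\qquad\text{and}\qquad v_{s+h}\le v_s .
\]
Hence, by \eqref{loghardy},
\begin{equation}\label{a1}
\int_{F_{s+h}}|\nabla g|^p\,d\mu\le h^{-p}\int_M\frac{|\nabla g|^p}{g^p}v_s^p\,d\mu\le Ch^{-p}Y(s).
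\end{equation}
Let $0<t\le1$. On $F_{s+h}\cap\Omega_t$ we have $v_s\ge ht$, and so $g^\delta v_s^p\le(ht)^{p-q}v_s^q$. Splitting $M$ into $\{g\le t\}$ and $\Omega_t$ and using \eqref{polysob}, we obtain
\begin{equation}\label{a2}
\int_MVg^\sigma v_{s+h}\,d\mu\le h^{1-p}\int_{F_{s+h}}Vg^\delta v_s^p\,d\mu
\le h^{1-p}\Big[H(t)+C(ht)^{p-q}t^{-N}Y(s)^\eta\Big]Y(s).
\end{equation}
Apply Lemma \ref{lem3} at the level $s+h$, with $\tau=\infty$, $X=M$ and $\beta=c_1h$. By \eqref{a1}, we can fix $c_1\in(0,1]$ so small that the last term of \eqref{cacc} is at most $Y(s)/4$. Then \eqref{a2} gives
\begin{equation}\label{a3}
Y(s+h)\le\Big[\frac14+C\eps h^{-P}\Big(H(t)+(ht)^{p-q}t^{-N}Y(s)^\eta\Big)\Big]Y(s).
\end{equation}

For $j\ge0$ define
\[
t_j=2^{-j\eta/(P+2(q-p)+N)},\qquad h_j=c_2\big(H(t_j)^{1/P}+t_j\big).
\]
The function $H$ is nondecreasing, so $\sum_jH(t_j)^{1/P}<\infty$ by (E1). We choose $c_2$ so that $\sum_jh_j=1$, and we put $s_0=1$, $s_{j+1}=s_j+h_j$. Then
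\[
h_j^{-P}H(t_j)\le C,\qquad h_j^{-P}(h_jt_j)^{p-q}t_j^{-N}\le Ct_j^{-(P+2(q-p)+N)}=C2^{j\eta}.
\]
Let $Y_*$ be a bound for $Y(1)$ that does not depend on $\eps$. If $Y(s_j)\le2^{-j}Y_*$, then \eqref{a3} yields $Y(s_{j+1})\le(\frac14+C\eps)Y(s_j)$. Fix $\eps$ with $C\eps\le\frac14$. By induction, $Y(s_j)\le2^{-j}Y_*$ for all $j$. Thus $v_{s_j}\to0$ in $\D$, and therefore in $L^p_\loc(M)$. Since $0\le v_2\le v_{s_j}$, we get \eqref{goal}.

\medskip
\noindent$(b)$ \emph{The case of condition} (E2). If $\E(\varphi)=1$, then \eqref{trunc} gives $\omega(\{|\varphi|>\tau\})\le\min\{\kappa_0,\tau^{-p}\}$. Hence
\[
\int_MVg^\sigma|\varphi|\,d\mu\le C\int_0^\infty\min\{\kappa_0,\tau^{-p}\}^{1+\eta}\,d\tau<\infty,
\]
which proves \eqref{dual}.

This time let $Y(s)=\omega(F_s)\le\kappa_0$. Define $\ell>1$ by $\ell^{1-p}=\frac18$. Fix $t\in(0,1)$ and put
\[
z=\min\{v_s,ht\},\qquad X=F_s\setminus\Omega_{\ell t}.
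\]
On $F_{s+h}\cap\Omega_t$ we have $z=ht$. Let $0\le\psi\in\D$ satisfy $\psi\ge1$ a.e. on $F_s\cap\Omega_{\ell t}$. Then $\max\{z/(ht),\psi\}$ is admissible for $\capa(F_{s+h}\cap\Omega_t)$. Up to a null set, $\{z/(ht)>\psi\}$ is contained in $X$. Taking the infimum over $\psi$ we find
\begin{equation}\label{b1}
\capa(F_{s+h}\cap\Omega_t)\le(ht)^{-p}\int_X|\nabla z|^p\,d\mu+\frac18\,t^{1-p}Y(s).
\end{equation}
Let $r_k=2^{-k}\ell t$. We split $X$ into the parts where $r_k<g\le2r_k$, $k\ge1$, and use \eqref{loghardy}:
\begin{equation}\label{b2}
\int_X|\nabla g|^p\,d\mu\le C\sum_{k\ge1}r_k^p\capa(F_s\cap\Omega_{r_k})\le C\sum_{k\ge1}r_kY(s)\le CtY(s).
\end{equation}
Moreover, (E2) gives $\int_MVg^\sigma z\,d\mu\le Cht\,Y(s)^{1+\eta}$. We insert this estimate and \eqref{b2} in \eqref{cacc}, with $\beta=c_1h$. Then \eqref{b1} becomes
\[
t^{p-1}\capa(F_{s+h}\cap\Omega_t)\le C\eps\,c_1^{p-1-P}h^{-P}Y(s)^{1+\eta}+Cc_1^pY(s)+\frac18Y(s).
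\]
Fix $c_1\in(0,1]$ with $Cc_1^p\le\frac18$ and take the supremum over $t$. This gives
\[
Y(s+h)\le\Big[\frac14+C\eps h^{-P}Y(s)^\eta\Big]Y(s).
\]
Take $h_j=c_22^{-j\eta/P}$ with $\sum_{j\ge0}h_j=1$, and define $s_j$ as before. For small $\eps$, induction gives $Y(s_j)\le2^{-j}\kappa_0$. Hence $\capa(F_2\cap\Omega_t)=0$ for every $t$. Sets of zero capacity have measure zero, because $\D$ embeds in $L^p_\loc(M)$. So \eqref{goal} holds. \qed

\section{The critical exponent and the isoperimetric test}\label{sec4}

\begin{proof}[Proof of Theorem \ref{thm1}]
If a positive solution exists, then $H(1)<\infty$. Since $g^\delta\ge t^\delta$ on $\Omega_t$, we get $\lambda(t)\ge t^\delta/H(1)$, which is i).

To prove ii) we verify (E1). Let $\chi$ be a Lipschitz function with $0\le\chi\le1$, equal to $1$ on $[\frac12,1]$ and supported in $[\frac14,2]$. Put $\chi_k=\chi(2^kg)$ for $k\ge0$. Then $|\nabla\chi_k|\le C|\nabla g|/g$, and each point lies in the supports of at most four of the $\chi_k$. By \eqref{loghardy},
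\[
\sum_k\E(\chi_k\varphi)\le C\E(\varphi)\qquad\text{for }\varphi\in C_c^\infty(M).
\]
Since $\chi_k\varphi$ has compact support in $\Omega_{2^{-k-3}}$,
\[
\int_{\{2^{-k-1}<g\le2^{-k}\}}Vg^\delta|\varphi|^p\,d\mu\le\frac{2^{-k\delta}}{\lambda(2^{-k-3})}\,\E(\chi_k\varphi).
\]
Summing over all $k$ with $2^{-k-1}<t$, we obtain
\[
H(t)\le C\sup_{0<s<t}\frac{s^\delta}{\lambda(s)}\le C\Big(\log\frac et\Big)^{-b}.
\]
As $b>P$, the conditions on $H$ in (E1) hold.

Now let $\zeta=\min\{1,(2g/t-1)_+\}$, which equals $1$ on $\Omega_t$ and vanishes outside $\Omega_{t/2}$. Again $\E(\zeta\varphi)\le C\E(\varphi)$. By the lower bound in \eqref{temp},
\[
\int_M|\zeta\varphi|^p\,d\mu\le Ct^{-C_0-\delta}\int_MVg^\delta|\varphi|^p\,d\mu\le Ct^{-C_0-\delta}\E(\varphi).
\]
We apply \eqref{sob} to $\zeta\varphi$ and use $V\le Ct^{-C_0}$ on $\Omega_t$. This gives \eqref{polysob} with $N=C_0+(C_0+\delta)q/p$, and ii) follows from Theorem \ref{main}.

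By i), existence implies $\sigma\ge\sigma^*$. If $\sigma>\sigma^*$, there is $\delta'<\delta$ such that $\lambda(t)\ge t^{\delta'}$ for small $t$. Since $\lambda$ is nondecreasing, ii) applies.
\end{proof}

Theorem \ref{thm2} is a consequence of the following isocapacitary test, which allows an arbitrary potential.

\begin{proposition}\label{prop}
Let $d\nu=V\,d\mu$, and let $\gamma:(0,\infty)\to(0,\infty)$ be nonincreasing. Assume that
\begin{equation}\label{isocap}
\E(\varphi)\ge\gamma(v)^{1-p}\qquad\text{whenever }\varphi\in C_c^\infty(M)\text{ and }\nu(\{\varphi\ge1\})\ge v>0.
\end{equation}
If $\int_1^\infty\gamma^\sigma\,dv<\infty$, and $\int_0^1\gamma^\rho\,dv<\infty$ for some $\rho>p-1$, then \eqref{eq} has a positive solution.
\end{proposition}

\begin{proof}
By \eqref{isocap}, $M$ is $p$-hyperbolic. We may assume $\rho\le\sigma$. Let $F$ be measurable and let $0<v<\nu(F\cap\Omega_t)$. Suppose $\varphi\in\D$ satisfies $\varphi\ge1$ a.e. on $F\cap\Omega_t$. Choose $\varphi_j\in C_c^\infty(M)$ converging to $\varphi$ in $\D$ and a.e. By Fatou's lemma, $\nu(\{2\varphi_j\ge1\})\ge v$ for large $j$. Hence
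\[
2^p\capa(F\cap\Omega_t)\ge\gamma(v)^{1-p},\qquad\text{and so}\qquad t\le B\gamma(v),\quad B:=(2^p\omega(F))^{\frac1{p-1}}.
\]
Therefore $\nu(F\cap\Omega_t)\le|\{v>0:B\gamma(v)\ge t\}|$. The layer cake formula gives
\[
\int_Fg^\sigma\,d\nu\le\int_0^\infty\min\{1,B\gamma\}^\sigma\,dv\le B^\rho\int_0^1\gamma^\rho\,dv+B^\sigma\int_1^\infty\gamma^\sigma\,dv.
\]
Since $\omega(F)\le\kappa_0$, condition (E2) holds with $1+\eta=\rho/(p-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Maz'ya's inequality \cite[Section 2.2]{Maz}, \cite{Gri}, the isoperimetric inequality \eqref{iso} implies \eqref{isocap} with $\nu=\mu$ and
\begin{equation}\label{gamma}
\gamma(v)=\int_v^\infty I(s)^{-\frac p{p-1}}\,ds.
\end{equation}
We may assume $\frac{p-1}p<\alpha<1$. Then $\gamma(v)^{p-1}\le Cv^{-(\alpha p-p+1)}$ on $(0,1)$, and $\alpha p-p+1<1$. So $\gamma\in L^\rho(0,1)$ for some $\rho>p-1$, and Proposition \ref{prop} applies.
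\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
By Gromov's theorem \cite{Gro}, \cite{DW}, there are two possibilities for $R\ge1$. Either $\mu(B_R)\asymp R^D$, or $\mu(B_R)\ge c_dR^d$ for every $d$. By Coulhon and Saloff-Coste \cite{CSC}, on such a covering the bound $\mu(B_R)\ge cR^d$, $d\geq 1$, implies \eqref{iso} with $I(v)=cv^{1-1/m}$ for $v\le1$ and $I(v)=cv^{1-1/d}$ for $v\ge1$. For this $I$, condition \eqref{test} means that $d>p$ and $\sigma>\frac{d(p-1)}{d-p}$. This proves both existence statements. In the remaining cases the growth is polynomial with $D\le p\sigma/\delta$. Then \eqref{mmp} holds, and there is no positive solution by \cite{MMP}.
\end{proof}

\section{Counterexamples}\label{sec5}

We begin with three examples concerning the hypotheses of Theorems \ref{thm1} and \ref{thm2}.

\begin{exe}[The number $P$ is optimal]
Let $M=\R^m$ with $m>p$ and $a\equiv1$, and let $K_0$ be the unit ball. Then $g=\min\{1,|x|^{-(m-p)/(p-1)}\}$. For $k\ge1$ let $x_k=4^ke_1$ and $U_k=B(x_k,4^{k-1})$. For $b\ge0$ define
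\[
W=(1+|x|)^{-p}+\sum_k\frac{\mathbf 1_{U_k}}{(1+|x-x_k|)^p},\qquad V=g^{-\delta}\Big(\log\frac eg\Big)^{-b}W.
\]
Both \eqref{sob} and \eqref{temp} hold. The doubled balls $2U_k$ are disjoint. We apply Hardy's inequality with pole $x_k$ to $\varphi$ times a cutoff supported in $2U_k$, sum over $k$, and use Hardy's inequality with pole $0$. This gives $\int W|\varphi|^p\,dx\le C\E(\varphi)$. Hence $\lambda(t)\ge ct^\delta(\log\frac et)^b$.

If $b\le1$, then $\int Vg^\sigma\,dx\ge c\int_2^\infty r^{-1}(\log r)^{-b}\,dr=\infty$, and there is no positive solution by \eqref{nec}.

Now let $b<p-1$. On $U_k$ we have $g\asymp g(x_k)$ and $V\ge c\,g(x_k)^{-\delta}k^{-b}(1+|x-x_k|)^{-p}$. Let $w\in W^{1,p}_0(U_k)$ be the radial function for which $-\Delta_pw$ equals this lower bound. Integrating the radial equation gives
\[
w(x_k)\ge c\big(g(x_k)^{-\delta}k^{-b}\big)^{\frac1{p-1}}\int_1^{4^{k-1}}\frac{dr}r .
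\]
Since $k^{1-b/(p-1)}\to\infty$, Lemma \ref{lem2} iii) excludes positive solutions. So Theorem \ref{thm1} ii) fails for every $b<P$, and also for $b=P$ if $p\le2$.
\end{exe}

\begin{exe}[The embedding \eqref{sob} is needed]
Let $M=\R\times\mathbb S^1$ with the complete hyperbolic metric $dr^2+e^{2r}d\theta^2$, and let $a\equiv V\equiv1$. From $\Delta r=|\nabla r|=1$ we get $\int_M|\varphi|^p\,d\mu\le p^p\E(\varphi)$. So $M$ is $p$-hyperbolic and \eqref{crit} gives $\sigma^*=p-1$.

The functions $1-e^{-(r+R)/(p-1)}$ are $p$-harmonic. Comparing $g$ with their multiples on $\{-R<r<0\}$ and letting $R\to\infty$, we find $g\ge c$ on $\{r<0\}$. Define $w(r)$ by $w(0)=0$ and $|w'|^{p-2}w'=e^{-R-r}-1$. Then $-\Delta_pw=1$, the set $U=\{w>0\}$ is relatively compact in $M$ and contained in $\{r<0\}$, and $w(-R)\ge c(R-1)$. Since $R$ is arbitrary, Lemma \ref{lem2} iii) shows that there is no positive solution for any $\sigma$.
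\end{exe}

\begin{exe}[The test \eqref{test} is optimal]
Let $I$ be as in Theorem \ref{thm2}, but suppose that \eqref{test} fails. Then $\int^\infty ds/I=\infty$, for otherwise $I(s)\ge cs$ for large $s$ and \eqref{test} would hold. Put $J(s)=I(\max\{s,1\})$ and define $v(r)$ for $r\ge0$ by $r=\int_0^{v(r)}\frac{ds}{2J(s)}$. Let $M=\R$ with the weight $a(x)=J(v(|x|))$, so that $\mu((-r,r))=v(r)$.

If $U\Subset\R$ and $r=\sup_U|x|$, then the boundary integral in \eqref{iso} is at least $a(r)\ge I(\mu(U))$. So \eqref{iso} holds. For large $r$ we have $\int_r^\infty a^{-1/(p-1)}\,dx=\frac12\gamma(v(r))$, with $\gamma$ as in \eqref{gamma}. If this is infinite, $M$ is $p$-parabolic. Otherwise $g\asymp\gamma(v(|x|))$ at infinity, and $\int_Mg^\sigma\,d\mu=\infty$. In both cases there is no positive solution.
\end{exe}

We turn to Theorem \ref{thm3}. Its proof starts with finite networks.

A \emph{network} is a finite connected graph with conductances $c_{xx'}>0$ on its edges and a nonempty set of vertices called terminals. Prescribe values $\xi$ at the terminals and a source $f\ge0$ on the other vertices. We denote by $u[\xi,f]$ the unique minimizer, with these terminal values, of
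\[
\frac1p\sum_{\text{edges}}c_{xx'}|u(x)-u(x')|^p-\sum_xf(x)u(x).
\]
It is continuous and nondecreasing in $\xi$. Moreover $u[s\xi+t,0]=s\,u[\xi,0]+t$ for all $s,t\in\R$.

To \emph{attach} a network $\mathcal N'$ to a network $\mathcal N$, we identify the terminals of $\mathcal N'$ with vertices of $\mathcal N$, and multiply the conductances and the source of $\mathcal N'$ by a small $\kappa>0$. Parallel edges are merged by adding their conductances. Minimizing first over the new vertices adds to the functional of $\mathcal N$ a term $\kappa\Psi$, where $\Psi$ is a fixed finite convex function. Hence, as $\kappa\to0$, the solution converges on $\mathcal N$ to that of $\mathcal N$ alone. On $\mathcal N'$ it converges to the solution of $\mathcal N'$ with the resulting terminal values.

\begin{lemma}\label{median}
Let $p\ne2$ and $\eta>0$. There exist a network with three terminals and a vertex $x$ such that
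\[
\big|u[\xi,0](x)-\operatorname{median}(\xi_1,\xi_2,\xi_3)\big|\le\eta\,\big(\max_i\xi_i-\min_i\xi_i\big)\qquad\text{for all }\xi\in\R^3.
\]
\end{lemma}

\begin{proof}
Let $e_1,e_2,e_3$ be the standard basis of $\R^3$. Let $S\subset[0,1]^3$ be the closure of the set of triples $(u[e_i,0](x))_{i=1}^3$, over all networks with three terminals and all their vertices $x$. Taking $x$ to be a terminal shows that $e_1,e_2,e_3\in S$.

Several networks may share their terminals without affecting each other. We can then attach a star whose legs end at one chosen vertex of each. The center of a star with two legs takes any prescribed proper convex combination of the two end values, if the conductances are chosen suitably. So $S$ is convex. The center of a star with three equal legs takes the value $\mathsf M(s_1,s_2,s_3)$ that minimizes $s\mapsto\sum_j|s-s_j|^p$. So $S$ is stable under applying $\mathsf M$ coordinatewise to three of its points. Since $p\neq2$,
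\[
\vartheta:=\mathsf M(1,0,0)=\big(1+2^{1/(p-1)}\big)^{-1}\ne\tfrac13 .
\]
As $(\vartheta,\vartheta,\vartheta)\in S$, the set $S$ has nonempty interior.

We claim that $0\in S$. A closed convex set with nonempty interior is the intersection of its supporting half-spaces at those boundary points where the supporting half-space is unique \cite[Theorem 18.8]{Roc}. Let $\{\zeta:\mathbf n\cdot(\zeta-\zeta_0)\ge0\}$ be such a half-space, at the point $\zeta_0$. The increasing union of the sets $s(S-\zeta_0)$, $s>0$, is dense in $\Pi=\{\mathbf n\cdot\zeta\ge0\}$. The map $\mathsf M$ is continuous and commutes with affine maps of $\R$, so $\Pi$ is also stable under $\mathsf M$.

Suppose that no coordinate $n_i$ of $\mathbf n$ vanishes. For either choice of sign, the three points $\zeta^{(j)}$ with coordinates $\zeta_i^{(j)}=\pm(3\delta_{ij}-1)/n_i$ lie in $\Pi$; here $\delta_{ij}$ is the Kronecker symbol. Applying $\mathsf M$ gives a point $\zeta\in\Pi$ with $\mathbf n\cdot\zeta=\pm3(3\vartheta-1)$. One of the signs yields a contradiction. Hence some $n_i=0$, and then $\mathbf n\cdot(0-\zeta_0)=\mathbf n\cdot(e_i-\zeta_0)\ge0$. This proves the claim.

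So we can choose the network and $x$ such that $T(\xi)=u[\xi,0](x)$ satisfies $T(e_i)\le\eta$ for $i=1,2,3$. If, say, $\xi_1\ge\xi_2\ge\xi_3$, then
\[
\xi_2-\eta(\xi_2-\xi_3)\le T(\xi_2,\xi_2,\xi_3)\le T(\xi)\le T(\xi_1,\xi_2,\xi_2)\le\xi_2+\eta(\xi_1-\xi_2).\qedhere
\]
\end{proof}

In the next lemma a source has a bounded effect, while an arbitrarily small multiple of it still has an effect of order one.

\begin{lemma}\label{amp}
Let $p\ne2$, $n\ge2$ and $0<\eps<1$. There exist a network with two terminals, a source $f$ and a vertex $x_*\in\supp f$ with the following properties. The terminals are joined by an edge of conductance at least $1$, the sum of all conductances is less than $2$, and $\sum f<1$. Moreover
\[
h=u[(1,0),0],\qquad y=u[(0,0),f],\qquad z=u[(1,0),\eps f]
\]
satisfy $\frac1{2n}<h<\frac2n$ and $y<2$ on $\supp f$, and $z(x_*)>\frac12$.
\end{lemma}

\begin{proof}
Start from one edge of conductance $1$ between the terminals. Attach to the terminals a star with two legs whose center $x_0$ has $h(x_0)=1/n$. Given $x_j$, attach to it a single edge of conductance $1$, whose free end $x_j'$ carries the source $1$. Then attach the network of Lemma \ref{median} to $x_j'$ and the two terminals, and call its distinguished vertex $x_{j+1}$. Stop at $x_*=x_J'$, where $J\ge\eps^{-1/(p-1)}$.

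If the attachments and the medians were exact, we would have
\[
h(x_j)=h(x_j')=\tfrac1n,\qquad y(x_j)=0,\quad y(x_j')=1,
\]
\[
z(x_j)=\min\big\{1,\tfrac1n+j\eps^{\frac1{p-1}}\big\},\qquad z(x_j')=z(x_j)+\eps^{\frac1{p-1}}.
\]
There are finitely many steps and only three sets of data. Choosing $\eta$ and the successive factors $\kappa$ small enough, we make all errors, all added conductances and the total source as small as we wish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
\emph{Step 1: from the network to a weight.} We use a high contrast approximation, a familiar device in linear conductivity problems; see for instance \cite{BP}. Take the network of Lemma \ref{amp}, and let $Z=[0,1]\times\mathbb S^{m-1}$.

Represent the two terminals by the slabs $[0,\frac14]\times\mathbb S^{m-1}$ and $[\frac34,1]\times\mathbb S^{m-1}$, and the other vertices $x$ by disjoint closed balls $B_x$ between the slabs. We call these sets nodes. Represent the edges by disjoint tubes. Each tube meets the two nodes that it joins along its two end discs, and meets no other node. Since $m\ge3$, this can be done so that the union $\mathcal G$ of the nodes and tubes is a connected Lipschitz domain. For the edge between the terminals we always use the same tube. Its union with the two slabs is a fixed domain $\mathcal G_0$.

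On the tube of an edge $xx'$ let $a$ be the constant for which the least energy of a function with values $0$ and $1$ on the end discs equals $c_{xx'}$. Given $k\ge1$, let $a$ be any constant not smaller than $k$ on each node, and let $a=1/k$ on $Z\setminus\mathcal G$. Let $B_x'$ be the closed ball concentric with $B_x$ and of half its radius. Let $F$ be constant on each $B_x'$, with $\int_{B_x'}F\,d\mu=f(x)$, and zero elsewhere.

Fix $\xi\in\R^2$ and $s\ge0$. Let $u_k$ solve $-Lu_k=sF$ in $Z$, with the constant values $\xi_1,\xi_2$ on the two boundary components. We claim that, as $k\to\infty$ and for any choice of the constants on the nodes, $u_k\to u[\xi,sf](x)$ uniformly on each $B_x'$. Indeed, $u_k$ minimizes
\[
\frac1p\int_Z|\nabla u|^p\,d\mu-s\sum_x\frac{f(x)}{\mu_0(B_x')}\int_{B_x'}u\,d\mu_0.
\]
As a competitor, take the function that equals $u[\xi,sf]$ on the nodes and is optimal on the tubes, extended to an element of $W^{1,p}(Z)$. It shows that the upper limit of the minima is at most the minimum for the network. By the Poincar\'e inequality, $u_k$ is then bounded in $W^{1,p}(\mathcal G,\mu_0)$, and $\nabla u_k\to0$ in $L^p(\mu_0)$ on the nodes. Any weak limit is constant on each node. By lower semicontinuity on the tubes, these constants minimize the functional of the network, so they equal $u[\xi,sf]$. Finally, $|\Delta_pu_k|\le C/k$ in $B_x$. The local boundedness estimate turns convergence in $L^p(B_x,\mu_0)$ into uniform convergence on $B_x'$, and the claim follows.

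From now on $h,y,z$ denote the solutions on $Z$ that correspond to the three sets of data in Lemma \ref{amp}. For some large $k$, and for all admissible constants on the nodes, we have
\begin{equation}\label{block}
\begin{gathered}
\int_Z|\nabla h|^p\,d\mu<2,\qquad\int_ZF\,d\mu<1,\\
\tfrac1{2n}<h<\tfrac2n\ \text{ and }\ y<2\ \text{ on }\supp F,\qquad z>\tfrac12\ \text{ on }B_{x_*}'.
\end{gathered}
\end{equation}
By the maximum principle, $y\le2$ on all of $Z$.

\smallskip
\emph{Step 2: the manifold.} Give $\R^m$ a metric for which the complement of a ball $K_0$ is the cylinder $(1,\infty)\times\mathbb S^{m-1}$, with axial coordinate $r$. Extend $r$ by $1$ on $K_0$. For $n\ge2$ let
\[
\Sigma_n=\{r=n\},\qquad Z_n=\{n\le r\le n+1\},\qquad\tau_n=\frac1{n!},\qquad\eps_n=\tau_n^{\,n}.
\]
On $Z_n$ take the weight of Step 1 for the parameters $(n,\eps_n)$, and multiply it by $\tau_n^{1-p}$. This factor does not change $L$. Increasing the constants on the slabs if necessary, we make $a$ constant on each set $\{|r-n|\le\frac14\}$. We extend it as a constant to $\{r\le2\}$. Denote by $F_n,h_n,y_n,z_n$ the functions of Step 1 on $Z_n$.

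Next we mollify $a$ in each $Z_n$ at a small scale. This leaves it unchanged near $\supp F_n$ and on the sets $\{|r-n|\le\frac18\}$. On $Z_n$, the mollified weights lie between fixed positive bounds and converge a.e. as the scale tends to zero. So the three solutions converge in $W^{1,p}(Z_n)$, and hence uniformly on $\supp F_n$. We choose the scale so that the strict inequalities \eqref{block} persist, the two integral bounds being now multiplied by $\tau_n^{1-p}$. The weight $a$ is then smooth, and $a\ge c\tau_n^{1-p}$ on the copy of $\mathcal G_0$ in $Z_n$. Here and below the constants do not depend on $n$. Define
\[
V=\sum_{n\ge2}2^{-n}\tau_n^{p-1}F_n,\qquad\text{so that}\qquad\int_MV\,d\mu\le1.
\]

Let $\bar\varphi_n$ be the mean of $\varphi$ on $\Sigma_n$. The trace and Poincar\'e inequalities on $\mathcal G_0$ give $|\bar\varphi_n-\bar\varphi_{n+1}|^p\le C\tau_n^{p-1}\E(\varphi)$. Summing the $p$-th roots for $\varphi\in C_c^\infty(M)$, we see that $M$ is $p$-hyperbolic and that
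\begin{equation}\label{mean}
|\bar\varphi_n|^p\le C\tau_n^{p-1}\E(\varphi)\qquad\text{for all }\varphi\in\D.
\end{equation}
Suppose that $0\le U\in\D$ satisfies $LU=0$ on the sets $\{|r-n|<\frac18\}$, and that $\E(\min\{U,t\})\le Ct$ for all $t>0$. Apply \eqref{mean} to $\min\{U,t\}$ with $t=\min_{\Sigma_n}U$. We get $t\le C\tau_n$. Harnack's inequality holds on $\Sigma_n$ with a uniform constant, so
\begin{equation}\label{upper}
U\le C\tau_n\qquad\text{on }\Sigma_n.
\end{equation}

By \eqref{trunc}, this applies to $g$. For a lower bound let $T=\max_{\Sigma_n}g$. Then $g\le T$ on $Z_n$, by the maximum principle for the functions $g_j$. Let $\psi$ equal $1$ on $\{r\le n\}$, $h_n$ on $Z_n$, and $0$ elsewhere. By H\"older's inequality, \eqref{trunc} and \eqref{block},
\[
\kappa_0=\E(g,\psi)\le(\kappa_0T)^{\frac{p-1}p}\big(2\tau_n^{1-p}\big)^{\frac1p}.
\]
Thus $T\ge c\tau_n$, and $g\asymp\tau_n$ on $\Sigma_n$ by Harnack's inequality. Comparison gives $c\tau_nh_n\le g\le C\tau_nh_n+C\tau_{n+1}$ on $Z_n$. Hence
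\begin{equation}\label{gsupp}
c\,\frac{\tau_n}n\le g\le C\,\frac{\tau_n}n\qquad\text{on }\supp F_n.
\end{equation}

\smallskip
\emph{Step 3: positive solutions exist.} For an integer $N$, let $U\in\D$ solve $-LU=V\mathbf 1_{\{r<N\}}$. Then $U\ge0$ and $\E(\min\{U,t\})\le t$, so \eqref{upper} holds. By comparison, $U\le C\tau_n+\tau_ny_n$ on $Z_n$, and $U\le C$ on $\{r\le2\}$. Hence $U\le C$ on $M$ and $\E(U)\le C$, uniformly in $N$. Testing with $|\varphi|$ and letting $N\to\infty$, we obtain $\int_MV|\varphi|\,d\mu\le C\E(\varphi)^{1/p}$ on $\D$.

We can therefore solve $-LU=V$ in $\D$, and the same argument shows that this $U$ is nonnegative and bounded. For every $\sigma>p-1$, a small multiple of $U$ is a positive solution of \eqref{eq}.

\smallskip
\emph{Step 4: \eqref{GP} fails.} Let $w\ge0$ satisfy $-Lw\ge Vg^\sigma$. By Lemma \ref{lem2} i), there is $c_1\in(0,1]$ such that $w\ge c_1\tau_n$ on $\Sigma_n$ for all $n$. By \eqref{gsupp}, for large $n$ we have on $Z_n$
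\[
-Lw\ge2^{-n}\tau_n^{p-1}\Big(\frac{c\tau_n}n\Big)^\sigma F_n\ge(c_1\tau_n)^{p-1}\eps_nF_n=-L(c_1\tau_nz_n).
\]
By comparison, $w\ge c_1\tau_nz_n$ on $Z_n$. On the ball $B_{x_*}'\subset Z_n$ this gives $w\ge c_1\tau_n/2$, while $g\le C\tau_n/n$ there. So $w/g$ is not essentially bounded.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aik} H. Aikawa. Norm estimate of Green operator, perturbation of Green function and integrability of superharmonic functions. \emph{Math. Ann.}, 312:289--318, 1998.

\bibitem{AH} W. Allegretto and Y. X. Huang. A Picone's identity for the $p$-Laplacian and applications. \emph{Nonlinear Anal.}, 32:819--830, 1998.

\bibitem{BP} L. Borcea and G. C. Papanicolaou. Network approximation for transport properties of high contrast materials. \emph{SIAM J. Appl. Math.}, 58:501--539, 1998.

\bibitem{BC} H. Brezis and X. Cabr\'e. Some simple nonlinear PDE's without solutions. \emph{Boll. Unione Mat. Ital. (8)}, 1-B:223--262, 1998.

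\bibitem{CSC} T. Coulhon and L. Saloff-Coste. Isop\'erim\'etrie pour les groupes et les vari\'et\'es. \emph{Rev. Mat. Iberoamericana}, 9:293--314, 1993.

\bibitem{CM} M. Cranston and T. R. McConnell. The lifetime of conditioned Brownian motion. \emph{Z. Wahrsch. Verw. Gebiete}, 65:1--11, 1983.

\bibitem{DW} L. van den Dries and A. J. Wilkie. Gromov's theorem on groups of polynomial growth and elementary logic. \emph{J. Algebra}, 89:349--374, 1984.

\bibitem{GSp} B. Gidas and J. Spruck. Global and local behavior of positive solutions of nonlinear elliptic equations. \emph{Comm. Pure Appl. Math.}, 34:525--598, 1981.

\bibitem{Gri} A. Grigor'yan. Isoperimetric inequalities and capacities on Riemannian manifolds. In \emph{The Maz'ya anniversary collection, Vol. 1}, pages 139--153. Birkh\"auser, 1999.

\bibitem{GK} A. Grigor'yan and V. A. Kondratiev. On the existence of positive solutions of semilinear elliptic inequalities on Riemannian manifolds. In \emph{Around the research of Vladimir Maz'ya II}, pages 203--218. Springer, 2010.

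\bibitem{GS14} A. Grigor'yan and Y. Sun. On nonnegative solutions of the inequality $\Delta u+u^\sigma\le0$ on Riemannian manifolds. \emph{Comm. Pure Appl. Math.}, 67:1336--1352, 2014.

\bibitem{GS19} A. Grigor'yan and Y. Sun. On positive solutions of semi-linear elliptic inequalities on Riemannian manifolds. \emph{Calc. Var. Partial Differential Equations}, 58:207, 2019.

\bibitem{GSV} A. Grigor'yan, Y. Sun and I. Verbitsky. Superlinear elliptic inequalities on manifolds. \emph{J. Funct. Anal.}, 278:108444, 2020.

\bibitem{Gro} M. Gromov. Groups of polynomial growth and expanding maps. \emph{Publ. Math. IH\'ES}, 53:53--78, 1981.

\bibitem{GHHS1} Q. Gu, L. Hao, X. Huang and Y. Sun. Flow decomposition, Green testing, and Lane--Emden inequalities on weighted graphs. arXiv:2604.24932, 2026.

\bibitem{GHHS2} Q. Gu, L. Hao, X. Huang and Y. Sun. A volume-growth criterion for the $p$-Laplace inequality on weighted graphs. arXiv:2605.10446, 2026.

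\bibitem{GHHS3} Q. Gu, L. Hao, X. Huang and Y. Sun. A sharp integral criterion for the Lane--Emden system of inequalities on weighted graphs. arXiv:2608.01191, 2026.

\bibitem{Heb} E. Hebey. \emph{Nonlinear analysis on manifolds: Sobolev spaces and inequalities}. Courant Lecture Notes 5, 1999.

\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen and O. Martio. \emph{Nonlinear potential theory of degenerate elliptic equations}. Oxford University Press, 1993.

\bibitem{Hol} I. Holopainen. Volume growth, Green's functions, and parabolicity of ends. \emph{Duke Math. J.}, 97:319--346, 1999.

\bibitem{KLW} R. Kaufman, J. G. Llorente and J.-M. Wu. Nonlinear harmonic measures on trees. \emph{Ann. Acad. Sci. Fenn. Math.}, 28:279--302, 2003.

\bibitem{KM} T. Kilpel\"ainen and J. Mal\'y. The Wiener test and potential estimates for quasilinear elliptic equations. \emph{Acta Math.}, 172:137--161, 1994.

\bibitem{LMW} J. G. Llorente, J. J. Manfredi and J.-M. Wu. $p$-harmonic measure is not additive on null sets. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 4:357--373, 2005.

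\bibitem{MMP} P. Mastrolia, D. D. Monticelli and F. Punzo. Nonexistence results for elliptic differential inequalities with a potential on Riemannian manifolds. \emph{Calc. Var. Partial Differential Equations}, 54:1345--1372, 2015. arXiv:1406.1093.

\bibitem{Maz} V. Maz'ya. \emph{Sobolev spaces}. Second edition, Springer, 2011.

\bibitem{MP} E. Mitidieri and S. I. Pohozaev. A priori estimates and the absence of solutions of nonlinear partial differential equations and inequalities. \emph{Tr. Mat. Inst. Steklova}, 234:1--384, 2001.

\bibitem{PV} N. C. Phuc and I. E. Verbitsky. Quasilinear and Hessian equations of Lane--Emden type. \emph{Ann. of Math. (2)}, 168:859--914, 2008.

\bibitem{QS} Y. Qin and Y. Sun. Integral volume criteria for semilinear and quasilinear Liouville theorems on complete manifolds. arXiv:2610.22803, 2026.

\bibitem{Roc} R. T. Rockafellar. \emph{Convex analysis}. Princeton University Press, 1970.

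\bibitem{Ser} J. Serrin. Local behavior of solutions of quasi-linear equations. \emph{Acta Math.}, 111:247--302, 1964.

\bibitem{Tro} M. Troyanov. Parabolicity of manifolds. \emph{Siberian Adv. Math.}, 9:125--150, 1999.

\bibitem{Wolff} T. H. Wolff. Gap series constructions for the $p$-Laplacian. \emph{J. Anal. Math.}, 102:371--394, 2007.

\end{thebibliography}
\end{document}
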